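\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}

\def\RR{\mathbb R}
\def\BB{\mathbb B}
\def\cT{\mathcal T}
\def\cC{\mathcal C}
\def\del{\partial}
\def\xhor{\overline{X}^{hor}}
\DeclareMathOperator{\ri}{ri}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\conv}{conv}
\newcommand\pair[2]{\langle #1 | #2 \rangle}

\begin{document}

\title[Manifolds as Horofunction Compactifications]{Every Compact Connected Manifold is Stably the Horofunction Compactification of a Normed Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The horofunction compactification of a polyhedral normed space is a closed ball. We show that for general finite-dimensional norms, every compact connected manifold occurs after multiplication by a ball. A compact polyhedron occurs in this sense if and only if it contains a connected manifold as a dense open subset. Consequently no algorithm decides whether the compactification of a semialgebraic norm is a ball. The homotopy type of every connected finite complex already occurs for a unit ball that is a finite intersection of ellipsoids. Every finitely presented group is the fundamental group of a Finsler compactification of any given symmetric space of non-compact type of rank at least eight.
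\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Gromov's horofunction compactification \cite{gr} is defined by taking limits of distance functions, and the definition says little about its global shape. Finite-dimensional normed spaces are the basic test case, also because they appear as the flats of symmetric spaces with invariant Finsler metrics \cite{hsw,kl}. Kapovich and Leeb \cite[Quest.~6.18]{kl} asked whether the compactification of a polyhedral normed space is homeomorphic to the dual unit ball. Ji and Schilling \cite{js16} proved this by means of the toric moment map, see also \cite{cks,js17}. Lemmens and Power \cite{lp} took up the question for other norms and obtained the same answer for Euclidean Jordan algebras. Chu, Cueto-Avellaneda and Lemmens \cite{ccl} obtained it for Hermitian symmetric spaces. For an arbitrary norm, Walsh \cite{wa} determined the Busemann points and found that there can be further horofunctions. His results leave open what these further points do to the topology.

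\begin{ques}
Which compact spaces are horofunction compactifications of finite-dimensional normed spaces?
\end{ques}

We answer this question for manifolds and for polyhedra, up to a product with a closed ball $\BB^k$. As in \cite{cks,js16,wa}, norms may be asymmetric. Call a compact polyhedron \emph{irreducible} if it has a dense open subset that is a connected manifold.

\begin{thm}\label{thm:main}
Let $m\geq1$ and $k\geq 2m+2$.
\begin{enumerate}
\item For every compact connected topological $m$-manifold $Y$, with or without boundary, there is a strictly convex norm on $X=\RR^{m+k}$ such that $\xhor$ is homeomorphic to $Y\times\BB^k$.
\item The same holds for every irreducible compact polyhedron $Y$ of dimension $m$, and the norm can then be chosen semialgebraic.
\item Conversely, if $Y$ is a compact polyhedron and its product with some ball is the horofunction compactification of a finite-dimensional normed space, then $Y$ is irreducible.
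\end{enumerate}
\end{thm}

For instance, rational polyhedral norms give the non-negative parts of projective toric varieties \cite{js17}, while semialgebraic norms stably give all irreducible complex projective varieties. Some ball factor is necessary, since $\xhor$ is never a closed manifold (Remark \ref{rem:closed}). We do not determine the smallest one. With symmetric norms we obtain the boundary connected sum of two copies of $Y\times\BB^k$ (Lemma \ref{lem:sym}).

The construction is effective, and so it rules out any computable criterion for being a ball.

\begin{cor}\label{cor:undecidable}
For each $n\geq17$, no algorithm decides whether the horofunction compactification of a given semialgebraic norm on $\RR^n$ is homeomorphic to a closed ball. This remains true for symmetric, strictly convex norms.
\end{cor}

Up to homotopy, everything happens as soon as the linear inequalities of a polyhedral unit ball are replaced by quadratic ones. This version carries over to the original setting of Kapovich and Leeb.

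\begin{thm}\label{thm:ellipsoids}
Let $L$ be a connected finite simplicial complex of positive dimension, and let $n\geq 2\dim L+4$.
\begin{enumerate}
\item There is a norm on $X=\RR^n$ whose unit ball is a finite intersection of ellipsoids and for which $\xhor$ is homotopy equivalent to $L$.
\item Let $G/K$ be a symmetric space of non-compact type of rank $n$, with Furstenberg boundary $K/M$. It carries a $G$-invariant Finsler metric whose horofunction compactification is homotopy equivalent to $(K/M\times L)/(K/M\times\{\mathrm{pt}\})$. In particular, its fundamental group is $\pi_1(L)$.
\end{enumerate}
\end{thm}

The idea behind Theorem \ref{thm:main} is as follows. The space $Y$ arises from $\BB^m$ by identifying boundary points that have the same image under some map $q:S^{m-1}\to\RR^d$. We build a norm with one special ray, which sequences can approach from any side $\theta\in S^{m-1}$. The resulting horofunctions are piecewise affine, and their slopes lie in three nested cubes. The outer cube is fixed, the middle one is shifted by a multiple of $\theta$, and the inner one by $q(\theta)$. A horofunction with a slope on the middle cube remembers $\theta$. A horofunction with all slopes in the inner cube remembers only $q(\theta)$. Thus passing to the limit performs the identifications that define $Y$. A smoothed version of the moment map of \cite{js16} supplies the coordinates needed to turn this into a homeomorphism.

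\subsubsection*{Outline of the paper}
Section \ref{sec:prelim} contains two lemmas from convex analysis. In Section \ref{sec:norm} we construct the norm and determine when two sequences have the same limit. Theorem \ref{thm:main} and Corollary \ref{cor:undecidable} are proved in Section \ref{sec:proof}. Section \ref{sec:ellipsoids}, which depends only on Section \ref{sec:prelim}, proves Theorem \ref{thm:ellipsoids}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}
A \emph{norm} on $X=\RR^n$ is a convex, positively homogeneous function $N$ that is positive away from $0$. It is \emph{strictly convex} if its unit sphere contains no segment. We write $|\cdot|$ for the Euclidean norm, $N'(u;v)$ for the one-sided derivative at $u$ in direction $v$, and
\[
|v|_C=\max_{c\in C}\pair cv
\]
for the support function of a compact convex set $C$.

The compactification $\xhor$ is the closure of the set of functions
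\[
\psi_z(y)=N(z+y)-N(z),\qquad z\in X,
\]
under locally uniform convergence. This differs from the usual definition by the substitution $y\mapsto-y$, which saves signs. We identify $z$ with $\psi_z$. The limits of sequences with $N(z_n)\to\infty$ are the \emph{horofunctions}. They form the complement of the dense open subset $X$. Functions are considered modulo constants, and a \emph{translate} of $\varphi$ is a function $\varphi(v+\cdot)$.

\subsection{The direction of a horofunction}

\begin{lem}\label{lem:direction}
Let $z_n$ converge to a horofunction $h$, and let $z_n/N(z_n)\to u$. Then
\begin{equation}\label{eq:slope}
h(y)-h(y')\leq N'(u;y-y')\qquad\text{for all }y,y'\in X.
\end{equation}
If $N$ is strictly convex, then $h(-v)=-N(v)$ holds exactly for $v\in\RR_{\geq0}u$.
\end{lem}

\begin{proof}
By convexity $\psi_{z_n}(y)-\psi_{z_n}(y')\leq N'(z_n+y;y-y')$. The derivative is upper semicontinuous and homogeneous of degree zero in its first argument, which gives \eqref{eq:slope}. Evaluating $\psi_{z_n}$ at $-rz_n/N(z_n)$ gives $h(-ru)=-r$ for $r\geq0$. Suppose that $h(-v)=-N(v)=-r$, and let $v'$ be the midpoint of $v$ and $ru$. Then $-N(v')\leq h(-v')\leq -r$, so strict convexity forces $v=ru$.
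\end{proof}

For a strictly convex norm, $h$ therefore determines $u$, and we call any positive multiple of $u$ the \emph{direction} of $h$. In other words, $\xhor$ maps continuously onto the visual compactification of $X$.

\subsection{The moment map $\mu$}
A convex function $\varphi$ on $\RR^d$ has \emph{type $C$} if $\varphi-|\cdot|_C$ is bounded. Let $\gamma$ be the standard Gaussian measure. For a Lipschitz convex function put
\[
\mu(\varphi)=\int\nabla\varphi\,d\gamma=\int\varphi(\sigma)\,\sigma\,d\gamma(\sigma).
\]
For $\varphi=|\cdot|_C$ this is the classical Steiner point of $C$. The second formula shows that $\mu$ is continuous on uniformly Lipschitz families.

\begin{lem}\label{lem:moment}
If $\varphi$ has type $C$, then $\mu$ maps the set of translates of $\varphi$ bijectively onto the relative interior $\ri C$.
\end{lem}

\begin{proof}
If $v\perp C-C$, then $\varphi(v+\cdot)-\varphi$ is constant. So we may assume that $C$ has interior points. The convolution $\varphi*\gamma$ is smooth and of type $C$. It is strictly convex: otherwise $\varphi$ would be affine on all lines in some direction $v$, and $|\cdot|_C$ would be linear on $\RR v$. By \cite[Thm.~26.5]{ro} its gradient $v\mapsto\mu(\varphi(v+\cdot))$ is a bijection onto $\inte C$.
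\end{proof}

\begin{rem}\label{rem:closed}
Write $N=|\cdot|_C$. Then $\mu:\xhor\to\RR^n$ maps $X$ homeomorphically onto $\inte C$, and by \eqref{eq:slope} it maps all horofunctions into $\del C$. A map from a closed $n$-manifold to $\RR^n$ has degree zero modulo $2$. Hence $\xhor$ is not a closed manifold.
\end{rem}

\section{The norm and its horofunctions}\label{sec:norm}

\subsection{Construction of the norm}\label{sec:construction}
Fix $m\geq1$, $d\geq\max(m,2)$ and a continuous map $q:S^{m-1}\to\RR^d$, scaled so that $|q|\leq\frac1{20}$. We regard $S^{m-1}$ as a subset of $\RR^d$. Let $V=\RR e\oplus\RR^m$ be Euclidean space, with $|e|=1$. A vector $x\in V\setminus\{0\}$ has \emph{height}
\[
t(x)=1-\pair ex/|x|\in[0,2].
\]
For $0<t(x)<2$ it also has a \emph{longitude} $\theta(x)\in S^{m-1}$, the direction of its $\RR^m$-component. On $\RR e$ we choose $\theta$ arbitrarily.

We need maps $f,g:V\to\RR^d$ and a function $\omega:[0,2]\to[0,1]$ with the following properties.
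\begin{itemize}
\item[(N1)] The maps $f,g$ are homogeneous of degree zero, of class $C^2$ on $\{t>0\}$, and bounded by $\frac1{10}$. They vanish on $\{t\geq\frac12\}$ and on $\RR e$. As $t\to0^+$, both $f-q\circ\theta$ and $g-\theta/10$ tend to $0$.
\item[(N2)] The function $\omega$ is $C^2$ and non-decreasing, vanishes only at $0$, and is constant on $[\frac12,2]$.
\item[(N3)] Put $a(x)=|x|\,\omega(t(x))$ and $b(x)=|x|\,\omega(t(x))^2$. At every unit vector $x\neq e$, the Hessians of $a$ and $b$ have norm at most $\frac1{28}$, and $a(x)\leq10^{-3}M(x)^{-4}$. Here $M(x)$ is the maximum of $1$ and the norms of the first and second derivatives of $f$ and $g$ at $x$.
\end{itemize}

To get $f$, approximate $q\circ\theta$ on $\{|x|=1,\ 0<t<1\}$ by a smooth map with error at most $t/20$, and multiply by a cutoff function of $t$. For $g$, multiply $\theta/10$ by the cutoff. For $\omega$ take $\sum_{j\geq1}\varepsilon_j\chi_j$, where $\chi_j$ increases smoothly from $0$ to $1$ on $[2^{-j-1},2^{-j}]$ and the $\varepsilon_j>0$ are small enough.

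If $q$ is semialgebraic, all these data can be chosen semialgebraic. Indeed, use Efroymson's approximation theorem \cite[\S8.8]{bcr} and a semialgebraic $C^2$ cutoff. The \L ojasiewicz inequality then gives $M\leq \mathrm{const}\cdot t^{-l}$ for some integer $l\geq1$, and we take $\omega=\varepsilon(1-(1-2t)_+^3)^{4l}$.

Let $Q=[-1,1]^d$, so that $P=|\cdot|_Q$ is the $\ell^1$-norm. For $(x,s)\in X=V\times\RR^d$ define
\begin{equation}\label{eq:terms}
\begin{aligned}
T_3&=3P(s),\\
T_2&=2P(s)+\pair{g(x)}s+4a(x),\\
T_1&=P(s)+\pair{f(x)}s+6a(x),\\
T_0&=\pair{f(x)}s+6a(x)+b(x).
\end{aligned}
\end{equation}
Put $H=\max_kT_k$ and $R=(|x|^{3/2}+|s|^{3/2})^{2/3}$. Our norm is
\[
N(x,s)=|x|+2R(x,s)+H(x,s).
\]
Since $3P\leq H\leq3P+7a$, it is continuous also where $f$ and $g$ are not.

\begin{lem}\label{lem:terms}
If $P\geq5a$, then $H=T_3$. If $s\neq0$, then the indices $k$ with $T_k>H-P/20$ consist of one index or of two consecutive ones.
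\end{lem}

\begin{proof}
The differences $\Delta_k=T_k-T_{k-1}$ are
\[
\Delta_3=P-\pair gs-4a,\qquad \Delta_2=P+\pair{g-f}s-2a,\qquad\Delta_1=P-b.
\]
Using $|\pair fs|,|\pair gs|\leq P/10$ and $b\leq a$, we get
\[
P\geq5a\ \Rightarrow\ \Delta_3\geq0\ \Rightarrow\ \Delta_2\geq0\ \Rightarrow\ \Delta_1\geq0.
\]
So the sequence $T_0,\dots,T_3$ is unimodal. For $k=3,2,1$, the inequality $|\Delta_k|<P/20$ places $a/P$ in $(0.2,0.3)$, $(0.3,0.7)$ and $(0.9,\infty)$, respectively. Thus it holds for at most one $k$.
\end{proof}

The maps $f$ and $g$ have unbounded derivatives near the ray through $e$. The unbounded curvature of $R$ near $s=0$ compensates for this.

\begin{lem}\label{lem:convex}
The function $N$ is a strictly convex norm.
\end{lem}

\begin{proof}
Since $R$ is a strictly convex norm, it suffices to show that $|x|+R+H$ is convex. As $d\geq2$, generic segments avoid $\{s=0\}$, so it is enough to prove local convexity on $\{s\neq0\}$. This is clear where $P>5a$. It remains to show that on $\{0<P<6a\}$ each function
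\[
|x|+R+(T_k-kP),\qquad k=0,1,2,
\]
has a positive semidefinite Hessian. By homogeneity we may assume $|x|=1$ and test on vectors $(w,\sigma)$ with $w\perp x$.

Write $\rho=|s|\leq1$. The radial and tangential second derivatives of $R$ in $s$ are $\frac12\rho^{-1/2}(1+\rho^{3/2})^{-4/3}$ and $\rho^{-1/2}(1+\rho^{3/2})^{-1/3}$. There is no mixed term, because $w\perp x$. So $R$ contributes at least $|\sigma|^2/(6\sqrt\rho)$, and the whole Hessian is at least
\[
\Big(1-\frac14-M\rho\Big)|w|^2-2M|w||\sigma|+\frac{|\sigma|^2}{6\sqrt\rho}.
\]
By (N3) we have $\rho<6a\leq1/(144M^4)$. Hence this expression is at least $\frac12(|w|-2M|\sigma|)^2$.
\end{proof}

\subsection{A subdivision of the cube}
In this subsection $f,g$ denote two vectors of length at most $\frac1{10}$. Put $g_3=0$, $g_2=g$ and $g_1=g_0=f$. For a proper face $E$ of $Q$ let $E_k=kE+g_k$. We call
\[
E_k\quad(0\leq k\leq3)\qquad\text{and}\qquad\conv(E_{k-1}\cup E_k)\quad(1\leq k\leq3)
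\]
the \emph{cells}. Their relative interiors partition $3Q$. To see this, interpolate the $g_k$ piecewise linearly. The cubes $\tau Q+g_\tau$, $0<\tau\leq3$, are strictly nested, so their boundaries partition $3Q\setminus\{f\}$. The relative interior of $\conv(E_{k-1}\cup E_k)$ is the union of the sets $\tau\ri E+g_\tau$ with $k-1<\tau<k$.

\begin{lem}\label{lem:limits}
Suppose that $f(x_n)\to f$ and $g(x_n)\to g$, that $a(x_n)\to\alpha$ and $b(x_n)\to\beta$ in $[0,\infty]$, and that $H(x_n,s_n+\cdot)$ converges modulo constants to $H_\infty$. Put $\zeta=\mu(H_\infty)$. Then $H_\infty$ is the unique translate with moment $\zeta$ of the following function:
\begin{itemize}
\item[(i)] if $\alpha<\infty$ and $\zeta\in\inte 3Q$, the maximum of the terms \eqref{eq:terms} formed with the constants $f,g,\alpha,\beta$;
\item[(ii)] if $\alpha=\infty$, $\beta<\infty$ and $\zeta\in\inte(Q+f)$, the function $\pair f\cdot+\max(P,\beta)$;
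\item[(iii)] in all other cases, the function $|\cdot|_C$, where $C$ is the cell with $\zeta\in\ri C$.
\end{itemize}
\end{lem}

\begin{proof}
We pass to subsequences freely. Suppose first that $s_n$ converges. If $\alpha<\infty$, we get a translate of the function in (i), which has type $3Q$. If $\beta<\alpha=\infty$, only $T_0$ and $T_1$ survive, and we get a translate of the function in (ii), which has type $Q+f$. If $\beta=\infty$, we get $|\cdot|_{\{f\}}$.

Now let $|s_n|\to\infty$. Coordinate by coordinate, $P(s_n+\cdot)$ converges to a translate $|p+\cdot|_E$ for a proper face $E$. By Lemma \ref{lem:terms}, either one term or two consecutive terms stay within bounded distance of the maximum. Thus $H_\infty$ is $|p+\cdot|_{E_k}$, or it is
\[
\max\big(|p+\cdot|_{E_k}+c,\ |p+\cdot|_{E_{k-1}}\big)
\]
for some $c\in\RR$. Let $v$ expose $E$, with $P(v)=1$. Translation by $rv$ adds $r(k+\pair{g_k}v)$ to the first entry and $r(k-1+\pair{g_{k-1}}v)$ to the second. These rates differ, so $c$ can be absorbed into $p$. Hence $H_\infty$ is a translate of $|\cdot|_C$ for a cell $C$. If $\alpha<\infty$, only $T_3$ survives and $C\subset\del(3Q)$. If $\beta<\infty$, then $T_0$ does not survive and $C$ misses $\inte(Q+f)$.

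By Lemma \ref{lem:moment}, the position of $\zeta$ distinguishes these alternatives and determines the translate.
\end{proof}

\subsection{The characterization theorem}
For $h\in\xhor$ let $h^\flat=h(0,\cdot)$ be its restriction to $\RR^d$, and put $\xi=\mu(h^\flat)$. Every function $N(x,\cdot)$ has type
\[
D=3Q+2\BB^d.
\]
For $(x,s)\in X$ put $\bar x=x/(1+|x|)$. By Lemma \ref{lem:moment} and invariance of domain, $(\bar x,\xi)$ maps $X$ homeomorphically onto the interior of $\BB^{m+1}\times D$.

\begin{lem}\label{lem:restriction}
The map $\bar x$ extends continuously to $\xhor$. The direction $u$ of a horofunction $h$ is determined by $(\bar x,\xi)$, and $h$ is determined by $(\bar x,h^\flat)$. The direction is $(e,0)$ if and only if $\bar x=e$ and $\xi\in3Q$.
\end{lem}

\begin{proof}
Let $(x_n,s_n)\to h$ and write $u=(x,s)$. By \eqref{eq:slope}, $\xi$ is a subgradient of $N(x,\cdot)$ at $s$.

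Suppose that $x=0$. On a conical neighborhood of $u$ we have $N=|\cdot|+2R+3P$, and the derivative of $R$ at $u$ vanishes on $V$. Therefore
\[
h(y,\sigma)=\lim_n\big(|x_n+y|-|x_n|\big)+h^\flat(\sigma).
\]
The first summand and $\lim\bar x_n$ determine each other. Moreover $\xi\in\del D$, and $\xi$ determines the ray through $s$, because $N(0,\cdot)=|\cdot|_D$ is a strictly convex norm.

Suppose that $x\neq0$, and scale $u$ so that $|x|=1$. Then $\bar x_n\to x$. The function $N(x,\cdot)$ is strictly convex, so $\xi$ lies in $\inte D$ and determines $s$. This includes the last assertion, since the subdifferential of $N(e,\cdot)$ at $0$ is $3Q$.

Still assuming $x\neq0$, we claim that for each $y\in V$ there is $c\in\RR$ such that $N$ has a two-sided derivative at $u$ along $(y,cs)$. If $s=0$, this holds because $N(\cdot,0)=3|\cdot|+6a+b$. If $s\neq0$ and $x=e$, then $H=3P$ near $u$. If $s\neq0$ and $x\neq e$, all $T_k$ are $C^1$ near $u$ on $V\times\RR s$, and at most two consecutive ones, $T_{k-1}$ and $T_k$, are maximal at $u$. The derivative of $\Delta_k$ along $(0,s)$ is positive, so we can choose $c$ such that its derivative along $(y,cs)$ vanishes. This proves the claim. Applying \eqref{eq:slope} in both directions gives
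\[
h(y,\sigma)=h^\flat(\sigma-cs)+N'(u;(y,cs)).\qedhere
\]
\end{proof}

Call a sequence $(x_n,s_n)$ \emph{settled} if it converges to a horofunction and the values of $\theta,a,b,f,g$ at $x_n$ converge. We denote the first three limits by $\theta\in S^{m-1}$ and $\alpha,\beta\in[0,\infty]$. Every unbounded sequence has a settled subsequence.

\begin{thm}\label{thm:characterization}
Two settled sequences have the same limit if and only if they have the same $\bar x$ and $\xi$ and, in the case where $\bar x=e$ and $\xi\in\inte3Q$, they belong to the same one of the following classes and share the data listed for it.
\begin{itemize}
\item[(a)] $\alpha<\infty$. The data are $\alpha$ and, if $\alpha>0$, also $\theta$.
\item[(b)] $\alpha=\infty$ and $\xi\notin Q+q(\theta)$. The datum is $\theta$.
\item[(c)] $\alpha=\infty$ and $\xi\in Q+q(\theta)$. The data are $q(\theta)$ and, if $\xi$ is an interior point of this cube, also $\beta$.
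\end{itemize}
\end{thm}

\begin{proof}
By Lemma \ref{lem:restriction} we may fix $\bar x$ and $\xi$, and hence the direction $u=(x,s)$, and compare the restrictions $h^\flat$. Since $R$ is $C^1$ away from $0$, we have
\[
h^\flat=\pair\kappa\cdot+H_\infty,\qquad\kappa=2\nabla_sR(u),\qquad\mu(H_\infty)=\xi-\kappa.
\]

If $x\neq0$ and $\bar x\neq e$, then $\alpha=\beta=\infty$, $f=f(\bar x)$ and $g=g(\bar x)$. So $H_\infty$ is determined by Lemma \ref{lem:limits}. If $x\in\RR_{\geq0}e$ and $s\neq0$, then $a(x_n)=o(|s_n|)$. In this case $H_\infty$ is a translate of $|\cdot|_{3E}$ for a proper face $E$, and it is determined by its moment. The same is true if $u=(e,0)$ and $\xi\in\del(3Q)$.

There remains the case $u=(e,0)$ and $\xi\in\inte3Q$. Here $\kappa=0$. If $\alpha>0$, then $f=q(\theta)$ and $g=\theta/10$. If $\alpha<\infty$, then $\beta=0$, because $b=a\,\omega(t)$. Lemma \ref{lem:limits} now shows that the listed data determine $H_\infty$.

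Conversely, the type of $H_\infty$ reveals the class. In class (a) it is $3Q$. In class (b) it is a cell with a face $E_2$, so it has a vertex in $\{\pm2\}^d+\theta/10$, and this determines $\theta$. In class (c) it is contained in $Q+q(\theta)$ and all its vertices lie in $\mathbb Z^d+q(\theta)$, which determines $q(\theta)$. If $\xi$ is interior to this cube, then $\beta<\infty$ exactly when the type is the whole cube. In that case $\beta$ is the radius of the $\ell^1$-ball on which $H_\infty-\pair f\cdot$ is minimal.

Finally, in class (a), the function in Lemma \ref{lem:limits}(i) is the only translate of $H_\infty$ that equals $3P$ outside a compact set, after adjusting the constant. Its value at $0$ is $6\alpha$. On $\{P=3\alpha\}$ it equals $10\alpha+\pair g\cdot$, which determines $\theta$ if $\alpha>0$.
\end{proof}

\subsection{Examples}
Let $Y_q$ be the quotient of $\BB^m$ in which two points of $S^{m-1}$ are identified when they have the same image under $q$. We show in Theorem \ref{thm:gluing} that $\xhor\cong Y_q\times\BB^{d+1}$.

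\begin{ex}
Let $m=1$, $d=2$ and $q=0$. There are two longitudes. For each of them the limits of class (c) form a $3$-ball, and these two balls coincide. The result is a norm on $\RR^4$ with compactification $S^1\times\BB^3$.
\end{ex}

\begin{ex}
For $m=d\geq2$ and $q=0$ we obtain $S^m\times\BB^{m+1}$. The map $q(\theta)=\frac1{20}\theta\otimes\theta$ gives $Y_q=\RR P^m$. An injective map $q$ gives a ball.
\end{ex}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{The map $\Theta$}
We modify the coordinates $(\bar x,\xi)$ so that they also record the data of Theorem \ref{thm:characterization}. Put $\phi(r)=r/(1+r)$, with $\phi(\infty)=1$, and
\[
\lambda(\eta)=\min\big(1,(3-\|\eta\|_\infty)_+\big),\qquad\lambda'(\eta)=(1-\|\eta\|_\infty)_+ .
\]
So $\lambda$ is positive exactly on $\inte3Q$ and equals $1$ on $Q$, while $\lambda'$ is positive exactly on $\inte Q$.

For $|y|\leq\frac1{10}$, the map $\Psi_y(\eta)=\eta+\lambda(\eta)y$ differs from the identity by a contraction. It is therefore a homeomorphism of $D$. It fixes all points outside $\inte3Q$ and translates $Q$ to $Q+y$. For $(x,s)\in X$ define $\eta\in\inte D$ by
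\[
\xi=\Psi_y(\eta),\qquad y=\phi(a(x))f(x).
\]
Note that $y$ depends continuously on $x\in V$.

Next let $p\in\BB^{m+1}$ have the same length and longitude as $\bar x$. Its height $t(p)$ is $t(x)$ if $t(x)\geq1$, and is otherwise given by
\begin{equation}\label{eq:height}
1-t(p)=\big(1-t(x)\big)\Big(1-\frac{\lambda(\eta)\phi(a(x))+\lambda'(\eta)\phi(b(x))}3\Big).
\end{equation}
For fixed $|x|$ and $\eta$, the map $t(x)\mapsto t(p)$ is an increasing homeomorphism of $[0,2]$, by (N2). Hence
\[
\Theta:X\longrightarrow\inte(\BB^{m+1}\times D),\qquad(x,s)\longmapsto(p,\eta)
\]
is a homeomorphism. Consider the $(d+1)$-dimensional convex body
\[
\Lambda=\{(t,\eta)\mid\eta\in Q,\ 1\leq3t\leq1+\lambda'(\eta)\}.
\]

\begin{lem}\label{lem:fibres}
The inverse of $\Theta$ extends to a continuous surjection $\BB^{m+1}\times D\to\xhor$. Two distinct points have the same image if and only if they are of the form $(p,\eta)$ and $(p',\eta)$ with
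\[
|p|=|p'|=1,\quad t(p)=t(p'),\quad(t(p),\eta)\in\Lambda,\quad q(\theta(p))=q(\theta(p')).
\]
\end{lem}

\begin{proof}
Take a settled sequence with limit $h$ along which $\Theta$ converges to $(p,\eta)$. We compare the information in $(p,\eta)$ with the information in $h$, as given by Theorem \ref{thm:characterization}. Put $c=(\lambda(\eta)+\lambda'(\eta))/3$.

If $|\bar x|<1$, then $\xi\in\del D$ and $(p,\eta)=(\bar x,\xi)$.

If $|\bar x|=1$ and $\bar x\neq e$, then $\alpha=\beta=\infty$ and $y=f(\bar x)$. By \eqref{eq:height} we have $t(p)>c$, and $(p,\eta)$ and $(\bar x,\xi)$ determine each other.

If $\bar x=e$, then $|p|=1$ and
\[
3t(p)=\lambda(\eta)\phi(\alpha)+\lambda'(\eta)\phi(\beta)\leq3c,
\]
and $p$ has longitude $\theta$ unless $t(p)=0$. For $\eta\notin\inte3Q$ we get $(p,\eta)=(e,\xi)$. For $\eta\in\inte3Q$ the three classes appear as follows.
\begin{itemize}
\item[(a)] Here $3t(p)<\lambda(\eta)$. The point $(p,\eta)$ records exactly $\eta$, $\alpha$ and, if $\alpha>0$, also $\theta$. We have $y=\phi(\alpha)q(\theta)$.
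\item[(b)] Here $3t(p)=\lambda(\eta)$ and $\eta\notin Q$. The point records exactly $\eta$ and $\theta$. We have $y=q(\theta)$.
\item[(c)] Here $(t(p),\eta)\in\Lambda$. The point records exactly $\eta$, $\theta$ and, if $\eta\in\inte Q$, also $\beta$. We have $\xi=\eta+q(\theta)$.
\end{itemize}
Thus $(p,\eta)$ always determines $h$. Conversely $h$ determines $(p,\eta)$, except that in class (c) it determines only $q(\theta)$ instead of $\theta$. The closure of the graph of $\Theta^{-1}$ in the compact space $(\BB^{m+1}\times D)\times\xhor$ is therefore the graph of a continuous surjection with the stated fibres.
\end{proof}

\begin{thm}\label{thm:gluing}
The compactification $\xhor$ is homeomorphic to $Y_q\times\BB^{d+1}$.
\end{thm}

\begin{proof}
Forgetting the longitude maps $\BB^{m+1}$ onto a half-disc $\Sigma$. We recover $\BB^{m+1}\times D$ from $\Sigma\times D\times S^{m-1}$ by collapsing the spheres over the diameter of $\Sigma$. Identify $\Sigma$ with $[0,1]^2$ so that the diameter becomes $\{0\}\times[0,1]$ and the point of height $t\in[\frac14,\frac34]$ on the semicircle becomes $(1,t)$.

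Then $\Sigma\times D=[0,1]\times C$ with $C=[0,1]\times D$. The spheres over $\{0\}\times C$ are collapsed, and the identifications of Lemma \ref{lem:fibres} take place over $\{1\}\times\Lambda$. As $\Lambda$ is a convex body in the interior of $C$, a radial homeomorphism takes $(C,\Lambda)$ to $(2\BB^{d+1},\BB^{d+1})$. There is a rotationally symmetric homeomorphism
\[
[0,1]\times2\BB^{d+1}\longrightarrow[0,1]\times\BB^{d+1}
\]
that takes the bottom onto the bottom and $\{1\}\times\BB^{d+1}$ onto the whole top.

Restoring the longitude, we obtain a homeomorphism $\BB^{m+1}\times D\to\BB^m\times\BB^{d+1}$. It turns the identifications of Lemma \ref{lem:fibres} into $(\theta,v)\sim(\theta',v)$ for $q(\theta)=q(\theta')$. The quotient is $Y_q\times\BB^{d+1}$.
\end{proof}

\subsection{Manifolds and polyhedra}
A continuous surjection $F:\BB^m\to Y$ is a \emph{cell map} if $F^{-1}(F(x))=\{x\}$ for every interior point $x$. If $Y\subset\RR^d$, then $Y\cong Y_q$ for $q=F|_{S^{m-1}}$.

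\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $d=k-1\geq2m+1$. Then $Y$ embeds in $\RR^d$, piecewise linearly if it is a polyhedron. By Brown's mapping theorem \cite{br}, see also \cite{be}, every compact connected $m$-manifold admits a cell map. So (1) follows from Theorem \ref{thm:gluing}.

Now let $Y$ be a triangulated polyhedron of dimension $m$. Call an $(m-1)$-simplex \emph{regular} if it lies in exactly two $m$-simplices, and consider the condition
\begin{itemize}
\item[$(*)$] $Y$ is the union of its $m$-simplices, and any two of them are joined by a chain of $m$-simplices that meet consecutively in regular faces.
\end{itemize}

Suppose that for some $l\geq0$ the space $Y\times\BB^l$ contains a connected manifold $U$ without boundary as a dense open subset. Then all maximal simplices of $Y$ have dimension $m$, and $\dim U=m+l$. Remove from $U$ the points of $Y^{(m-2)}\times\BB^l$ and of $Y^{(m-1)}\times\del\BB^l$, where $Y^{(i)}$ is the $i$-skeleton. They form a closed set of codimension at least two, so the remainder is connected. By local homology, its projection to $Y$ meets only open $m$-simplices and regular faces. This proves $(*)$. In particular, $(*)$ holds under the hypothesis of (2) and under that of (3).

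Given $(*)$, choose a spanning tree in the graph formed by the $m$-simplices and the regular faces. Glue disjoint copies of the $m$-simplices along the faces in this tree. The result is a PL ball whose interior consists of the open $m$-simplices and these open faces. Its natural map to $Y$ therefore gives a semialgebraic cell map. Theorem \ref{thm:gluing} yields (2). The image of the open ball is a dense open manifold in $Y$, which yields (3).
\end{proof}

\subsection{Symmetric norms and undecidability}

\begin{lem}\label{lem:sym}
There is a symmetric, strictly convex norm on $X$ whose compactification consists of two copies of $Y_q\times\BB^{d+1}$, glued along a locally flat $(m+d)$-disc in the boundary of their manifold parts. It is semialgebraic if $N$ is.
\end{lem}

\begin{proof}
Let $X_+=\{\pair ex\geq0\}$. By (N1), (N2) and Lemma \ref{lem:terms}, $N$ is even on a conical neighborhood of $\del X_+\setminus\{0\}$. So the even extension of $N|_{X_+}$ is a strictly convex norm, and it has the same limits as $N$ along sequences in $X_+$. The closure of $X_+$ is the image of $\{\pair ep\geq0\}\times D$ in Lemma \ref{lem:fibres}. The proof of Theorem \ref{thm:gluing}, with a quarter-disc in place of $\Sigma$, identifies it with $Y_q\times\BB^{d+1}$.

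The map $\bar x$ still extends continuously, by the proof of Lemma \ref{lem:restriction}. Hence the closures of $X_+$ and $-X_+$ meet exactly in the image of the facet $\{\pair ep=0\}\times D$, near which no identifications occur.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:undecidable}]
A norm is given to the algorithm by a formula with integer coefficients that defines its graph. By S.~P.~Novikov's theorem, no algorithm decides whether a given combinatorial homology $5$-sphere is simply connected, see \cite{cl,na}. Remove an open $5$-simplex from such a sphere and call the result $Y$. It is acyclic and has the same fundamental group. Embed it in $\RR^d$, $d=n-6\geq11$, with rational vertices close to $0$.

There are a semialgebraic cell map for $Y$ and semialgebraic data $f,g,\omega$ satisfying (N1)--(N3). These are first-order conditions. By the Tarski--Seidenberg theorem \cite{bcr} they are decidable, and they can be met by data defined over the real algebraic numbers. An exhaustive search therefore finds such data, and with them the norm of Lemma \ref{lem:sym}.

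Its compactification is the boundary connected sum of two copies of $Y\times\BB^{d+1}$. If $\pi_1(Y)\neq1$, it is not simply connected. If $\pi_1(Y)=1$, then $Y\times\BB^{d+1}$ is contractible with simply connected boundary. By the $h$-cobordism theorem it is a ball, and so is the sum.
\end{proof}

\section{Proof of Theorem \ref{thm:ellipsoids}}\label{sec:ellipsoids}

We now replace the continuous family of subdivisions of a cube by finitely many triangulations of a simplex. Put $d=n-3\geq2\dim L+1$.

\subsection{Triangulations with prescribed overlaps}

\begin{lem}\label{lem:triangulations}
There are a $d$-simplex $\Delta\subset\RR^d$, finitely many triangulations $\cT_j$ of $\Delta$ that do not subdivide $\del\Delta$, and contractible subcomplexes $L_j\subset\cT_j$ of dimension less than $d$, with the following properties.
\begin{itemize}
\item[(i)] The $d$-simplices of $\cT_j$ are the domains of linearity of a concave function $c_j\geq0$ that vanishes exactly on $\del\Delta$.
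\item[(ii)] The $L_j$ are subcomplexes of one complex $\bigcup L_j$, which is homotopy equivalent to $L$. Each $L_j$ meets $\del\Delta$ in the same single vertex.
\item[(iii)] For $i\neq j$, a simplex common to $\cT_i$ and $\cT_j$ lies in $\del\Delta$ or in $L_i\cap L_j$.
\end{itemize}
\end{lem}

\begin{proof}
Embed $L$ linearly in the interior of a polytope $\Delta'\subset\inte\Delta$. Choose affine functions $\ell_i$ such that each simplex of $L$ is a union of cells of the arrangement $\{\ell_i=0\}$. For large $A$, the least concave function on $\Delta$ that is non-negative and at least $A-\sum|\ell_i|$ on $\Delta'$ agrees with the latter on $\Delta'$. Its domains of linearity subdivide $\Delta$, with $L$ as a subcomplex and with $\del\Delta$ intact. Subdivide all cells outside $\del\Delta$ stellarly, in order of decreasing dimension. This gives a triangulation. It has property (i), because each stellar subdivision is induced by raising the new vertex slightly.

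Enlarge $L$ by a shortest edge path to $\del\Delta$, ending at $v_0$. For each simplex of $L$, let $L_j$ be its union with a shortest edge path in $L$ to $v_0$. Repeat the stellar subdivisions once more. Then every $L_j\cup\del\Delta$ is a full subcomplex. To obtain $\cT_j$, move all vertices outside $L_j\cup\del\Delta$ to generic nearby positions, keeping the values of the concave function. Property (i) is stable under this perturbation, and (iii) follows from fullness.
\end{proof}

\subsection{The ellipsoids}
Write the points of $X=\RR\times\RR^d\times\RR^2$ as $z=(r,s,w)$. Choose indefinite quadratic forms $g_j$ on $\RR^2$ such that the sets $\{g_j\geq0\}$ meet pairwise only in $0$. For each $j$ and each vertex $v$ of $\cT_j$ consider the \emph{term}
\[
T(z)=\pair vs+c_j(v)g_j(w).
\]
Fix a small $\delta_0>0$, and scale $\Delta$ and the $c_j$ so that all $|T|\leq\delta_0$ on $\BB^n$. For a number $\delta\in(\delta_0,2\delta_0)$ to be chosen below, let $N$ be the norm with unit ball
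\begin{equation}\label{eq:ball}
\big\{z\ \big|\ |z|^2\leq1\ \text{ and }\ |z|^2+r-1+\delta+T(z)\leq1\text{ for all terms }T\big\}.
\end{equation}
This is a finite intersection of ellipsoids, so $N$ is strictly convex. A constraint with a term can be active only where $r\geq1-3\delta_0$. Thus $N\geq|\cdot|$, with equality outside a narrow cone around $(1,0,0)$. Let $u_0=(r_0,0,0)$ be the unit vector on its axis, and let $\pi$ be the map from $\xhor$ onto the visual compactification.

Write the constraints in \eqref{eq:ball} as $F_i\leq1$, and let $N_i$ be the corresponding norms, so that $N=\max N_i$. Let $u$ be a unit vector and $I$ the set of constraints active at $u$. For $i\in I$ we have $N_i-1=\gamma_i\cdot(F_i-1)$ near $u$, with $\gamma_i$ smooth and $\gamma_i(u)=1/(dF_i(u)u)>0$. Hence, if $N(u_n)=1$, $u_n\to u$ and $\rho_n\to\infty$, a subsequence of $\rho_nu_n$ converges to
\begin{equation}\label{eq:quadric}
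h(y)=\max_{i\in I}\gamma_i(u)\Big(dF_i(u)y+\lim_n\rho_n\big(F_i(u_n)-1\big)\Big),
\end{equation}
where the limits are taken in $[-\infty,0]$.

\begin{lem}\label{lem:otherfibres}
For almost every $\delta$, the fibre of $\pi$ over each direction $u\neq u_0$ is homeomorphic to a polytope.
\end{lem}

\begin{proof}
We show that near $u$ the map $(F_i)_{i\in I}$ is an affine function of a submersion. This is clear if only $|z|^2\leq1$ is active, so assume that a term is active. A term belonging to an interior vertex of $\cT_j$ is smaller than $|s|_\Delta$ if $g_j(w)<0$, and also if $w=0$ and $s\neq0$. So the active terms are linear functions of a map $\chi$, where either $\chi=s$, or $w\neq0$ and $\chi=(s,g_j(w))$ for a single $j$. Since $r>0$, both $(|z|^2+r,\chi)$ and $(|z|^2,\chi)$ are submersions. The first of them settles the case $|u|<1$.

If $|u|=1$, fix an active term $T_*$. Then $(F_i)_{i\in I}$ is an affine function of $|z|^2$, the differences $T-T_*$ of active terms, and $r+T_*$. The first two entries form a submersion to a vector space. Its fibre through $u$ is, near $u$, one of finitely many manifolds that do not depend on $\delta$. By Sard's theorem we may assume that $1-\delta$ is a regular value of $r+T_*$ on each of them. The three entries together then form a submersion.

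It follows that there are vectors $v_n$ with $dF_i(u)v_n=\rho_n(F_i(u_n)-1)$ for all $i\in I$. By \eqref{eq:quadric}, $h$ is a limit of translates of $N'(u;\cdot)$. Conversely, every translate $N'(u;v+\cdot)$ is the limit of $\rho u+v$ as $\rho\to\infty$. The function $N'(u;\cdot)$ is the support function of a polytope. By the theorem of Ji and Schilling \cite{js16}, applied in its affine hull, the closure of the set of translates is homeomorphic to that polytope.
\end{proof}

\begin{lem}\label{lem:specialfibre}
The fibre $\Phi$ of $\pi$ over the direction $u_0$ is homotopy equivalent to $L$.
\end{lem}

\begin{proof}
At $u_0$ exactly the constraints with terms are active, and the numbers $\gamma_i(u_0)$ coincide. Put
\[
H_{j,\tau}(\sigma)=\max_{v\in\Delta}\big(\pair v\sigma+\tau c_j(v)\big),\qquad\tau\geq0 .
\]
Up to a fixed factor and a fixed linear function, \eqref{eq:quadric} identifies $\Phi$ with $\bigcup\Phi_j$, where $\Phi_j$ is the closure of the set of all translates of the functions $H_{j,\tau}$. Indeed, at most one $g_j(w_n)$ is positive, and the other triangulations do not affect the maximum. Conversely, $H_{j,\tau}(s+\cdot)$ is obtained from $s_n=s/\rho_n$ and $w_n=w/\sqrt{\rho_n}$ with $g_j(w)=\tau$.

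Consider a limit of functions $H_{j,\tau_n}(\sigma_n+\cdot)$ with $\tau_n\to\tau\in[0,\infty]$. If $(\sigma_n,\tau_n)$ is bounded, it is a translate of $H_{j,\tau}$, which has type $\Delta$. Otherwise we may assume that $(\sigma_n,\tau_n)$ diverges in some direction. The surviving vertices $v$ maximize the pairing of this direction with $(v,c_j(v))$. So they span a simplex $C$ of $\cT_j$, and $C\subset\del\Delta$ if $\tau<\infty$. Since they are affinely independent, the limit is a translate of $|\cdot|_C$.

By Lemma \ref{lem:moment} the limit is determined by $\tau$ and its moment. This defines a continuous surjection $[0,\infty]\times\Delta\to\Phi_j$. It collapses the segments over $\del\Delta$ and nothing else, because the Legendre transform of a translate of $H_{j,\tau}$ is $-\tau c_j$ plus an affine function on $\Delta$. Thus $\Phi_j$ is a $(d+1)$-ball, bounded by a bottom copy of $\Delta$ and a top copy triangulated by $\cT_j$. The same description shows that different balls meet in the bottom and in the common simplices of their tops.

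Let $Z_j\subset\del\Phi_j$ be the union of the bottom with the copy of $L_j$ in the top. It is a contractible subcomplex, so $\Phi_j$ strongly deformation retracts onto it. By Lemma \ref{lem:triangulations}(iii) these retractions fit together. Hence $\Phi$ is homotopy equivalent to $\bigcup Z_j$, the one-point union of $\Delta$ and $\bigcup L_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ellipsoids}(1)]
Take the closure of $X$ in the bounded coordinates $z/(1+|z|)$ and $(1+N(z)-N_i(z))^{-1}$. It is a compact semialgebraic set. By \eqref{eq:quadric}, $\xhor$ is its quotient by a closed semialgebraic equivalence relation. Such a quotient is again a compact semialgebraic set \cite{bru}, and $\pi$ is a semialgebraic map.

Let $\cC$ be the visual ball, and regard the direction $u_0$ as a boundary point. For a small round open neighborhood $U$ of $u_0$, the set $\pi^{-1}(U)$ deformation retracts onto $\Phi$, by triangulation of semialgebraic functions \cite[Ch.~9]{bcr}. A proper surjection of Euclidean neighborhood retracts whose fibres are contractible polyhedra is a homotopy equivalence over every open subset \cite{la}. By Lemma \ref{lem:otherfibres}, both $\pi^{-1}(\cC\setminus\{u_0\})$ and $\pi^{-1}(U\setminus\{u_0\})$ are therefore contractible. It follows that
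\begin{equation}\label{eq:homotopy}
\pi^{-1}(\cC)\simeq\pi^{-1}(U)\simeq\Phi\simeq L .
\end{equation}
This proves the claim.
\end{proof}

\subsection{Symmetric spaces}

\begin{proof}[Proof of Theorem \ref{thm:ellipsoids}(2)]
Identify $X$ isometrically with a Cartan subspace $\mathfrak a$, in such a way that $(1,0,0)$ lies in the open Weyl chamber. Choose $\varepsilon$ so that the truncated cone $C=\{r\geq1,\ |(s,w)|\leq\varepsilon r\}$ lies in the open chamber. Choose $\delta_0$ so that $N$ is Euclidean outside $\{|(s,w)|\leq\varepsilon r/2\}$. Let $\cC$ now be the closure of $C$ in the visual ball of $\mathfrak a$. The proof of \eqref{eq:homotopy} applies unchanged.

Replace $N$ by the maximum of its images under the Weyl group $W$. This does not change it on the closed chamber. The $W$-invariant norm $N$ defines a $G$-invariant Finsler metric with distance $d_N(y,z)=N(d_\Delta(y,z))$, where $d_\Delta$ is the chamber-valued distance, see \cite{hsw,kl}.

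Let $o$ be the base point, and let $z_n$ converge visually to the endpoint of the ray $k\exp(\RR_{\geq0}u)o$, with $u$ in the closed chamber. If $N$ is Euclidean near $u$, the limiting horofunction $\tilde h$ is the Riemannian Busemann function. Otherwise $u$ is regular, and $z_n=k_n\exp(v_n)o$ with $k_nM\to kM$. Let $\beta_k:G/K\to\mathfrak a$ be the Iwasawa projection for the chamber $kM$, normalized by $\beta_k(k\exp(v)o)=v$. We have the standard limit
\[
d_\Delta(y,z_n)-v_n\longrightarrow-\beta_k(y),
\]
which holds because, in each irreducible representation, $\exp v_n$ divided by its norm tends to the projection onto the highest restricted weight space. So if $v_n$ converges to the horofunction $h$ of $\mathfrak a$, then $\tilde h(y)=h(-\beta_k(y))$.

In both cases the set $\{y\mid\tilde h(y)=-d_N(o,y)\}$ is the given ray. In the first case this follows from $N\geq|\cdot|$. In the second, Kostant's convexity theorem \cite{ko} gives $\beta_k(y)\in\conv(Wd_\Delta(o,y))$, and hence
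\[
\tilde h(y)\geq-N(\beta_k(y))\geq-d_N(o,y).
\]
If equality holds, strict convexity gives $\beta_k(y)\in Wd_\Delta(o,y)$. The geodesic from $o$ to $y$ is then horizontal for the Riemannian submersion $\beta_k$, so $y\in k\exp(\mathfrak a)o$. By Lemma \ref{lem:direction}, $y$ lies on the ray.

Thus $\tilde h$ determines the visual limit. If that limit is regular, it determines $kM$, and restriction to the flat determines $h$. Consequently the Finsler compactification arises from the visual ball of $G/K$ by replacing $K/M\times\cC$ with $K/M\times\pi^{-1}(\cC)$.

The frontier $S$ of $\cC$ in the visual ball of $\mathfrak a$ is a disc, and $\cC$ strongly deformation retracts onto it. So the closure of the complement of $K/M\times\cC$ is a deformation retract of the visual ball of $G/K$, and is contractible. Collapsing it, we find that the Finsler compactification is homotopy equivalent to
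\[
\big(K/M\times\pi^{-1}(\cC)\big)\big/\big(K/M\times S\big)\simeq(K/M\times L)/(K/M\times\{\mathrm{pt}\}).
\]
Since $K/M$ is connected, van Kampen's theorem gives the fundamental group $\pi_1(L)$. Taking $\dim L=2$ realizes every finitely presented group whenever $n\geq8$.
\end{proof}

\end{document}
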